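\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[Symplectic forms and complex structures on scrolls]{Symplectic forms and complex structures on scrolls over a surface. Application to toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

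\begin{document}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Let $\JJ(M,\omega)$ be the space of integrable complex structures for which $\omega$ is a K\"ahler form, with the $C^\infty$ topology. We are interested in the case where $(M,\omega)$ is toric, that is, admits an effective Hamiltonian action of a torus of dimension $n$. An element of $\JJ(M,\omega)$ preserved by such an action will be called a toric structure.

Delzant showed in \cite{Del} that every such action preserves a toric structure, and the structures preserved by a given action are described in \cite{Abr}. One symplectic manifold may carry several inequivalent actions; McDuff proved in \cite{McD} that their number is finite. For Hirzebruch surfaces, Abreu, Granja and Kitchloo proved in \cite{AGK} that the whole space $\JJ(M,\omega)$ is weakly contractible. In higher dimension, Pabiniak and Tolman construct in \cite{PT} symplectomorphisms between toric manifolds by degenerating one polarized variety to the other. The toric structures that they compare therefore lie, up to symplectomorphism, in one connected component of $\JJ(M,\omega)$. Outside the toric setting, disconnected examples are known among surfaces of general type, by work of Catanese \cite{Cat}.

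\medskip

These results leave two questions about a symplectic toric manifold. Do all its toric structures lie in one component of $\JJ(M,\omega)$, up to symplectomorphism? Does every component contain a toric structure?

We show that both answers are negative in every dimension $2n\geq 6$. For every $k$, there is a symplectic toric manifold of dimension $2n$, with second Betti number $4$, which has $k$ toric structures in $k$ different components, no two of which are exchanged by a symplectomorphism. Two such components already occur on a Bott tower of complex dimension $3$. There is also a symplectic toric manifold of dimension $2n$ for which some component of $\JJ(M,\omega)$ contains no toric variety.

All the examples are scrolls, that is, projective bundles over a surface with their tautological polarization. The symplectomorphisms come from connections whose curvature is positive without being of type $(1,1)$. The components are separated by Bogomolov's inequality, which applies only to holomorphic bundles.

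\bigskip

Section~\ref{prelim} collects the conventions and the results from algebraic geometry that we use.

\medskip

Section~\ref{scrolls} introduces scrolls and the symplectic form attached to a positive connection.

\medskip

Section~\ref{symp} deals with the symplectic side. We show that two ample line bundles $L$ and $L'$ with the same degree on a smooth ample curve $D$ have positive connections which agree near $D$ (Lemma~\ref{match}). It follows that the scrolls of $L\oplus L'(D)$ and $L(D)\oplus L'$ are symplectomorphic (Theorem~\ref{exchange}).

\medskip

Section~\ref{complex} deals with the complex side. When one summand is large enough and the determinant is sufficiently divisible, we prove that every compatible complex structure is again a scroll (Proposition~\ref{isscroll}), and we compute the degree of its destabilizing line bundle (Proposition~\ref{destab}). This gives a locally constant function on $\JJ(M,\omega)$ (Theorem~\ref{constant}).

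\medskip

In Section~\ref{toric}, we combine the two sides to answer the two questions (Theorems~\ref{many} and~\ref{nontoric}).

\bigskip

The construction of Section~\ref{symp} is a non-integrable version of Maruyama's elementary transformations \cite{Mar}, and it uses the Thom forms familiar from the inflation procedure of Lalonde and McDuff \cite{LM}. The behaviour of destabilizing line bundles in families, with no polarization fixed, was studied on $\PP^2$ by Str{\o}mme \cite{Str}, and applied to projective bundles by Asok, Kebekus and Wendt \cite{AKW}.

We have not found the two questions stated in print in this form. We do not determine all the components of $\JJ(M,\omega)$, and we do not decide the symplectic cohomological rigidity of Bott towers studied in \cite{PT}. Example~\ref{bott} shows that this rigidity cannot be proved by smooth polarized degenerations alone.

\section{Preliminaries and notation}\label{prelim}

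Varieties are defined over $\CC$, and a surface is a smooth connected projective surface. Tensor products of line bundles are often written additively, and a line bundle and its first Chern class are denoted by the same letter.

\subsection{Connections and curvature}

Let $S$ be a surface, with complex structure $j$. For a real function $f$, we put $d^cf=\frac{i}{4\pi}(\bar\partial f-\partial f)$. For every tangent vector $v$,
\begin{equation}\label{square}
(df\wedge d^cf)(v,jv)=\frac1{4\pi}\bigl(df(v)^2+df(jv)^2\bigr).
\end{equation}

Let $\nabla$ be a unitary connection on a smooth Hermitian vector bundle over $S$. Its curvature $\Theta(\nabla)=\frac{i}{2\pi}\nabla^2$ is a $2$-form with values in Hermitian endomorphisms. On a line bundle, the other unitary connections are the $\nabla-2\pi i a$ with $a$ a real $1$-form, and
\[
\Theta(\nabla-2\pi ia)=\Theta(\nabla)+da.
\]

\begin{definition}
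The connection $\nabla$ is \emph{positive} if $\Theta(\nabla)(v,jv)$ is positive definite for every nonzero tangent vector $v$.
\end{definition}

We do not require $\Theta(\nabla)$ to be of type $(1,1)$. The positive connections on a given Hermitian line bundle form a convex set.

\subsection{Polarized manifolds}

A polarized manifold $(X,\xi)$ is a connected projective manifold with an ample line bundle. A smooth polarized family is a proper holomorphic submersion onto a connected complex manifold, with a line bundle which is ample on every fibre.

\begin{lemma}\label{moser}
Let $(X_0,\xi_0)$ and $(X_1,\xi_1)$ be two fibres of a smooth polarized family, and let $\omega_0$, $\omega_1$ be K\"ahler forms in the classes $\xi_0$, $\xi_1$. Then there is a path $J_t$ in $\JJ(X_0,\omega_0)$, starting at the given complex structure, such that the K\"ahler manifold $(X_0,J_1,\omega_0)$ is isomorphic to $(X_1,\omega_1)$.
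\end{lemma}

\begin{proof}
Join the two base points by a smooth path and trivialize the family differentiably along it. K\"ahler forms in a given class form a convex set, so a partition of unity gives a smooth path of cohomologous K\"ahler forms on the fibres, from $\omega_0$ to $\omega_1$. Moser's theorem makes this path of forms constant.
\end{proof}

We shall use the following part of the results of Fujita \cite[\S 11]{Fuj} and Ionescu \cite{Ion} on adjoint bundles.

\begin{theorem}\label{adjunction}
Let $(X,\xi)$ be a polarized manifold of dimension $n\geq3$ and Picard number at least $3$. Then $K_X+(n-1)\xi$ is nef. If $K_X+(n-2)\xi$ is not nef, one of the following holds:
\begin{enumerate}
\item[(i)] $X$ contains a divisor $G\simeq\PP^{n-1}$ with $\OO_G(G)=\OO(-1)$ and $\xi|_G=\OO(1)$;
\item[(ii)] $(X,\xi)\simeq(\PP(E),\OO(1))$ for an ample vector bundle $E$ of rank $n-1$ on a surface.
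\end{enumerate}
\end{theorem}

The other cases in their lists come from an extremal contraction onto a point or a curve, and have Picard number at most $2$.

\subsection{Sheaves on a surface}

\begin{lemma}\label{quotient}
Let $E$ be an ample vector bundle on a surface and let $Q$ be a nonzero torsion-free quotient of $E$. Then $c_1(Q)\cdot C>0$ for every irreducible curve $C$.
\end{lemma}

\begin{proof}
Let $q$ be the rank of $Q$. The map $\bigwedge^qE\to\det Q$ is surjective outside a finite set, so its pullback to the normalization of $C$ is nonzero. The image of this pullback is a line bundle and a quotient of an ample bundle. It has positive degree, and hence so does $\det Q$.
\end{proof}

Let $H$ be an ample class and put $h=H^2$. The degree of a torsion-free sheaf is $c_1\cdot H$, and its slope is its degree divided by its rank.

\begin{lemma}\label{bogomolov}
Let $E$ be a torsion-free sheaf whose Harder--Narasimhan factors for the slope have ranks $r_i$ and degrees $d_i$. Then
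\[
2h\,\ch_2(E)\leq\sum_i \frac{d_i^2}{r_i}.
\]
\end{lemma}

\begin{proof}
For a semistable sheaf of rank $q$, Bogomolov's inequality \cite[Theorem 3.4.1]{HL} reads $2\ch_2=c_1^2-2c_2\leq c_1^2/q$. The Hodge index theorem gives $h\,c_1^2\leq(c_1\cdot H)^2$. We add these inequalities over the factors.
\end{proof}

\section{Scrolls and positive connections}\label{scrolls}

\subsection{Definition}

Let $E$ be a complex vector bundle of rank $r\geq2$ on a surface $S$. We denote by $\pi:\PP(E)\to S$ the bundle of one-dimensional quotients of $E$, by $\xi$ the tautological quotient line bundle $\OO(1)$, and by $\ell$ the class of a line in a fibre. When $E$ is holomorphic and ample, the polarized manifold $(\PP(E),\xi)$ is called a \emph{scroll}. Its dimension is $n=r+1$.

The map $\pi^*$ identifies $H^2(S;\ZZ)$ with the subgroup $\ell^\perp$ of $H^2(\PP(E);\ZZ)$, and we omit it from the notation. For $x,y\in\ell^\perp$,
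\begin{equation}\label{numbers}
x\cdot y=\int xy\,\xi^{r-1},\qquad c_1(E)\cdot x=\int x\,\xi^r,\qquad c_1(E)^2-c_2(E)=\int\xi^{r+1}.
\end{equation}
When $E$ is holomorphic, we also have
\begin{equation}\label{canonical}
K_{\PP(E)}+r\xi=K_S+c_1(E).
\end{equation}

\subsection{The symplectic form of a positive connection}

Suppose that $E$ has a Hermitian metric and a unitary connection $\nabla$. Orthogonal projection gives a unitary connection on $\OO(1)$. Its curvature $\Omega_\nabla$ is a closed $2$-form in the class $\xi$. This is the coupling form of Sternberg and Weinstein (see \cite{Wei}).

\begin{lemma}\label{coupling}
If $\nabla$ is positive, then $\Omega_\nabla$ is symplectic. If $(E_t,\nabla_t)$ is a smooth family of Hermitian bundles with positive connections on $S$, indexed by an interval, then the manifolds $(\PP(E_t),\Omega_{\nabla_t})$ are all symplectomorphic.
\end{lemma}

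\begin{proof}
Fix $x\in S$ and a local unitary frame whose connection matrix $A$ vanishes at $x$. Identify $\OO(1)$ with a line subbundle of $\pi^*E$ by means of the metric, and let $u$ be a local unit section of it. The connection form of $\OO(1)$ is $\langle du+Au,u\rangle$. At points over $x$, we therefore have
\[
\Omega_\nabla=\frac{i}{2\pi}\,d\langle du,u\rangle+\langle\Theta(\nabla)u,u\rangle .
\]
The first term is the Fubini--Study form of the fibre. The second is a form on $T_xS$ which is positive on every pair $(v,jv)$ with $v\neq0$, and so is nondegenerate. Hence $\Omega_\nabla$ is nondegenerate.

For the second statement, identify the bundles $E_t$ smoothly with one another and apply Moser's theorem.
\end{proof}

\subsection{Split scrolls}

Let $L_1,\dots,L_r$ be ample line bundles on $S$. Choose a Hermitian metric and a positive connection on each, and let $\nabla$ be the direct sum of the connections.

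\begin{definition}
We denote by $M(L_1,\dots,L_r)$ the symplectic manifold $(\PP(L_1\oplus\dots\oplus L_r),\Omega_\nabla)$.
\end{definition}

Two Hermitian metrics on a line bundle are isometric, and the positive connections form a convex set. By Lemma~\ref{coupling}, the manifold $M(L_1,\dots,L_r)$ is independent of the choices up to symplectomorphism.

We may take the Chern connections of metrics of positive curvature. Then $\Omega_\nabla$ is a K\"ahler form for the complex structure of the scroll, which we call the \emph{standard} complex structure. If $S$ is toric, the scroll is a toric variety, and we may take the metrics invariant under the compact torus. In that case $M(L_1,\dots,L_r)$ is a symplectic toric manifold and its standard complex structure is toric.

\begin{example}\label{polytope}
Let $S=\PP^1\times\PP^1$, $L_1=\OO(a,b)$ and $L_2=\OO(a',b')$. The scroll is a Bott tower of dimension $3$ in the sense of \cite{GK}. Its moment polytope is
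\[
0\leq z\leq1,\qquad 0\leq x\leq a+(a'-a)z,\qquad 0\leq y\leq b+(b'-b)z.
\]
\end{example}

\section{Symplectomorphisms of split scrolls}\label{symp}

\subsection{Preliminaries}

Let $S$ be a surface and let $D\subset S$ be a smooth ample curve. In particular $D$ is connected. Give $\OO(D)$ a Hermitian metric whose Chern connection $\nabla^D$ has a K\"ahler form $\theta$ as curvature. Let $s$ be a section with divisor $D$, and put $\rho=\log|s|^2$, with $\rho=-\infty$ on $D$. Outside $D$, we have $dd^c\rho=-\theta$. The sets $U_t=\{\rho<t\}$ form a basis of neighbourhoods of $D$.

By a \emph{cutoff} we mean a smooth nonincreasing function $\chi:\RR\to[0,1]$ which equals $1$ near $-\infty$ and $0$ near $+\infty$. We also write $\chi$ and $\chi'$ for the smooth functions $\chi\circ\rho$ and $\chi'\circ\rho$ on $S$. The $1$-form
\[
\gamma_\chi=(1-\chi)\,d^c\rho
\]
vanishes near $D$, so it is smooth on $S$. We put
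\begin{equation}\label{thom}
\tau_\chi=\theta+d\gamma_\chi=\chi\theta+|\chi'|\,d\rho\wedge d^c\rho .
\end{equation}
By \eqref{square}, we have $\tau_\chi(v,jv)\geq0$ for all $v$.

\begin{lemma}\label{flat}
The connection $\nabla^D-2\pi i\gamma_\chi$ on $\OO(D)$ has curvature $\tau_\chi$. On any open set where $\chi=0$, the unit section $s/|s|$ is parallel for this connection.
\end{lemma}

\begin{proof}
The first statement is \eqref{thom}. Since $\nabla^Ds=\partial\rho\otimes s$, the connection form of $\nabla^D$ in the frame $s/|s|$ is $\frac12(\partial\rho-\bar\partial\rho)=2\pi i\,d^c\rho$. This gives the second statement.
\end{proof}

\subsection{Connections near a curve}

\begin{lemma}\label{match}
Let $L$ and $L'$ be ample line bundles with $L\cdot D=L'\cdot D$. Then $L$ and $L'$ have Hermitian metrics and positive connections for which they are isomorphic, as smooth Hermitian bundles with connection, over a neighbourhood of $D$.
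\end{lemma}

\begin{proof}
Choose metrics whose Chern connections $\nabla$ and $\nabla'$ have K\"ahler forms $\alpha$ and $\alpha'$ as curvatures. Fix a Hermitian metric on $S$. There are constants $\varepsilon,c>0$ such that, for all $v$,
\begin{equation}\label{margin}
(\alpha-\varepsilon\theta)(v,jv)\geq c|v|^2,\qquad(\alpha'-\varepsilon\theta)(v,jv)\geq c|v|^2 .
\end{equation}

Smooth line bundles on a tubular neighbourhood $V$ of $D$ are classified by their degree on $D$. We may thus identify $L$ and $L'$ over $V$ by a smooth isometry. Then $\nabla=\nabla'-2\pi ia$ for a real $1$-form $a$ on $V$, and $da=\alpha-\alpha'$. Choose $t$ such that the closure of $U_t$ lies in $V$, and $C>0$ such that $|a|\leq C$ on $U_t$. Finally, choose a cutoff $\chi$ which vanishes on $[t,+\infty)$ and decreases so slowly that
\begin{equation}\label{slow}
|\chi'|<\frac{c\,\varepsilon}{\pi C^2}.
\end{equation}

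Define connections on $L$ and on $L'$ by
\[
\nabla_1=\nabla-2\pi i\,\varepsilon\gamma_\chi,\qquad \nabla_1'=\nabla'-2\pi i\,(\varepsilon\gamma_\chi+\chi a).
\]
Near $D$ we have $\chi=1$, and both coincide with $\nabla$. Their curvatures are
\begin{align*}
\Theta(\nabla_1)&=(\alpha-\varepsilon\theta)+\varepsilon\tau_\chi,\\
\Theta(\nabla'_1)&=\chi(\alpha-\varepsilon\theta)+(1-\chi)(\alpha'-\varepsilon\theta)+\varepsilon\tau_\chi+\chi'\,d\rho\wedge a .
\end{align*}
By \eqref{margin}, the connection $\nabla_1$ is positive, and $\nabla_1'$ is positive wherever $\chi'=0$.

Let $v\neq0$ be a tangent vector at a point where $\chi'\neq0$, and put $p=(d\rho(v)^2+d\rho(jv)^2)^{1/2}$. The Cauchy--Schwarz inequality gives $|(d\rho\wedge a)(v,jv)|\leq Cp|v|$. Using \eqref{square}, \eqref{thom} and \eqref{margin}, and then minimizing over $p$, we get
\[
\Theta(\nabla_1')(v,jv)\geq c|v|^2+|\chi'|\Bigl(\frac{\varepsilon}{4\pi}p^2-Cp|v|\Bigr)\geq\Bigl(c-\frac{\pi C^2}{\varepsilon}|\chi'|\Bigr)|v|^2 .
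\]
This is positive by \eqref{slow}.
\end{proof}

\begin{remark}
The term $\chi'\,d\rho\wedge a$ is not of type $(1,1)$ in general. This is the point where the construction leaves holomorphic geometry.
\end{remark}

\subsection{Moving a curve from one summand to another}

\begin{theorem}\label{exchange}
Let $L,L',L_3,\dots,L_r$ be ample line bundles on a surface $S$, with $r\geq2$, and let $D$ be a smooth ample curve such that $L\cdot D=L'\cdot D$. Then
\[
M(L,\,L'+D,\,L_3,\dots,L_r)\quad\text{and}\quad M(L+D,\,L',\,L_3,\dots,L_r)
\]
are symplectomorphic.
\end{theorem}

\begin{proof}
Give $L$ and $L'$ the connections of Lemma~\ref{match}, and identify them over a set $U=U_t$. Put $Z=\{\rho\leq t-1\}$. Choose a cutoff which vanishes on $[t-1,+\infty)$, and give $\OO(D)$ the corresponding connection of Lemma~\ref{flat}. The tensor product connection on $L(D)$ is positive. Consider the two bundles
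\[
(L\oplus L')|_{S\setminus Z}\qquad\text{and}\qquad (L\oplus L(D))|_U ,
\]
with their direct sum connections, which are positive.

Over $U\setminus Z$, the bundle $L'$ is identified with $L$, and $\OO(D)$ is trivialized by the parallel unit section $s/|s|$. Both bundles are thus identified there with $L\otimes\CC^2$, with its metric and its connection. For $\varphi\in[0,\pi/2]$, the rotation of $\CC^2$ with matrix
\[
\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix}
\]
preserves this metric and this connection. Gluing the two bundles by this rotation, we obtain a smooth family $(E_\varphi,\nabla_\varphi)$ of Hermitian bundles of rank $2$ on $S$ with positive connections.

For $\varphi=0$, the summand $L$ is glued to $L$ and the summand $L'$ is glued to $L(D)$. So $E_0=L\oplus L'(D)$. For $\varphi=\pi/2$, the summand $L$ is glued to $L(D)$ and the summand $L'$ is glued to $L$, up to a constant sign. So $E_{\pi/2}\simeq L(D)\oplus L'$. In both cases the connection is a direct sum of positive connections. We add $L_3,\dots,L_r$, with fixed positive connections, and apply Lemma~\ref{coupling}.
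\end{proof}

\begin{example}\label{first}
On $\PP^1\times\PP^1$, take $L=\OO(1,4)$, $L'=\OO(2,2)$, and $D$ of bidegree $(q,2q)$ with $q\geq1$. Then $L\cdot D=L'\cdot D=6q$. The Bott towers
\[
M\bigl(\OO(1,4),\OO(q+2,2q+2)\bigr)\quad\text{and}\quad M\bigl(\OO(2,2),\OO(q+1,2q+4)\bigr)
\]
are therefore symplectomorphic.
\end{example}

\section{Compatible complex structures on split scrolls}\label{complex}

\subsection{Preliminaries}\label{setting}

In this section, $S$ is a rational surface with $b_2(S)\geq2$, and $H,L_1,\dots,L_{r-1}$ are ample line bundles on $S$, with $r\geq2$. We put
\[
B_0=L_1+\dots+L_{r-1},\qquad h=H^2,\qquad d=B_0\cdot H,\qquad e=\sum_{1\leq a\leq b\leq r-1}L_a\cdot L_b .
\]
We fix an integer $m$ such that
\begin{equation}\label{large}
mh\geq4d^2,\qquad (K_S+mH)^2>0,\qquad L_r:=mH-B_0\ \text{ is ample}.
\end{equation}
These conditions hold for all large $m$. Together with the Hodge index theorem, they give
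\begin{equation}\label{small}
0<e\leq B_0^2\leq d^2/h<m .
\end{equation}
The bundle $E=L_1\oplus\dots\oplus L_r$ has Chern classes
\begin{equation}\label{chern}
c_1(E)=mH,\qquad c_2(E)=md-e .
\end{equation}

Let $(M,\omega)=M(L_1,\dots,L_r)$, with $\omega$ K\"ahler for the standard complex structure $J_0$. We write $\JJ$ for $\JJ(M,\omega)$, and $X_J$ for the complex manifold $(M,J)$. Any two almost complex structures compatible with $\omega$ are homotopic, so the Chern classes of $X_J$ do not depend on $J$.

\begin{lemma}\label{picard}
For every $J\in\JJ$, we have $H^p(X_J,\OO)=0$ for $p>0$, and hence $\Pic(X_J)=H^2(M;\ZZ)$. The class $\xi=[\omega]$ is ample on $X_J$.
\end{lemma}

\begin{proof}
The number $\chi(X_J,\OO)$ is a combination of Chern numbers. It equals $1$ because $X_{J_0}$ is rational. The odd Betti numbers of $M$ vanish, so $H^p(X_J,\OO)=0$ for odd $p$ by Hodge theory. The vanishing for even $p>0$ follows. The last statement is Kodaira's embedding theorem.
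\end{proof}

We say that a class of $H^2(M;\ZZ)$ is \emph{$J$-effective} if the corresponding line bundle on $X_J$ has a nonzero holomorphic section.

\begin{lemma}\label{closed}
For every $x\in H^2(M;\ZZ)$, the set of $J\in\JJ$ such that $x$ is $J$-effective is closed.
\end{lemma}

\begin{proof}
Let $J_k\to J$, with $x$ effective for every $J_k$. Let $\alpha_k$ and $\alpha$ be the harmonic representatives of $x$ for the corresponding K\"ahler metrics. By Lemma~\ref{picard}, they are of type $(1,1)$ for $J_k$ and for $J$. Harmonic representatives depend continuously on the metric, so $\alpha_k=\alpha+da_k$ with $a_k\to0$ in the $C^\infty$ topology.

Fix a Hermitian line bundle of class $x$ with a unitary connection $\nabla$ of curvature $\alpha$. The $(0,1)$-part of $\nabla-2\pi ia_k$ with respect to $J_k$ is a holomorphic structure $\bar\partial_k$. These operators converge to the holomorphic structure $\bar\partial$ defined by $\nabla$ and $J$. Choose sections $\sigma_k$ of $L^2$ norm $1$ with $\bar\partial_k\sigma_k=0$. By elliptic estimates, a subsequence converges to a nonzero solution of $\bar\partial\sigma=0$.
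\end{proof}

\subsection{The scroll structure}

\begin{proposition}\label{isscroll}
Let $J\in\JJ$.
\begin{enumerate}
\item[(i)] The polarized manifold $(X_J,\xi)$ is the scroll of an ample bundle $E_J$ of rank $r$ on a surface $S_J$. The pair $(S_J,E_J)$ is determined up to isomorphism by $(X_J,\xi)$.
\item[(ii)] The groups $\Pic(S_J)$, $H^2(S_J;\ZZ)$ and $H^2(S;\ZZ)$ coincide inside $H^2(M;\ZZ)$, with the same intersection form, and
\[
K_{S_J}=K_S,\qquad c_1(E_J)=mH,\qquad c_2(E_J)=md-e .
\]
\item[(iii)] The class $H$ is ample on $S_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=K_{X_J}+r\xi$. This class does not depend on $J$, so $N=K_S+mH$ by \eqref{canonical}. Hence
\begin{equation}\label{line}
N^2\xi^{r-2}=\nu\,\ell,\qquad\text{where }\nu=(K_S+mH)^2>0 .
\end{equation}
The manifold $X_J$ has dimension $n=r+1$ and Picard number $b_2(S)+1\geq3$. By Theorem~\ref{adjunction}, $N$ is nef. Thus $\ell$ is a positive multiple of a product of nef classes. Since $(N-\xi)\cdot\ell=-1$, the class $N-\xi=K_{X_J}+(n-2)\xi$ is not nef.

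Suppose that $X_J$ contains a divisor $G$ as in case (i) of Theorem~\ref{adjunction}. By adjunction, $N|_G$ is trivial, so $G\cdot\ell=0$ by \eqref{line}. The class of $G$ then lies in $H^2(S;\ZZ)$, and $G^n=0$ because $n\geq3$. This contradicts $G^n=(-1)^{n-1}$. So $(X_J,\xi)$ is the scroll of an ample bundle $E_J$ on a surface $S_J$.

Let $\ell_J$ be the class of a line in a fibre of this scroll. By \eqref{canonical}, $N$ is pulled back from $S_J$, so $N^2\xi^{r-2}$ is a multiple of $\ell_J$. Since $\xi\cdot\ell_J=\xi\cdot\ell=1$, we get $\ell_J=\ell$. The projection to $S_J$ is therefore the contraction of the ray spanned by $N^2\xi^{r-2}$, and $E_J$ is the direct image of $\xi$. This proves (i).

Both $H^2(S_J;\ZZ)$ and $H^2(S;\ZZ)$ are equal to $\ell^\perp$. We have $\Pic(S_J)=H^2(S_J;\ZZ)$, because $H^p(S_J,\OO)=H^p(X_J,\OO)=0$ for $p>0$. The rest of (ii) follows from \eqref{numbers}, \eqref{canonical} and \eqref{chern}. Statement (iii) holds because the determinant of an ample bundle is ample.
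\end{proof}

\subsection{The destabilizing line bundle}

Let
\[
\BB=\bigl\{B\in H^2(S;\ZZ)\ :\ B\cdot H=d,\ \ B^2\geq-d^2/h\bigr\}.
\]
This set contains $B_0$. It is finite, because the intersection form is negative definite on $H^\perp$.

\begin{proposition}\label{destab}
Let $J\in\JJ$. The first step of the Harder--Narasimhan filtration of $E_J$ with respect to $H$ is a line bundle $A$. The class
\[
B(J)=c_1(E_J/A)=mH-A
\]
belongs to $\BB$. It is the only $B\in\BB$ such that $\xi-mH+B$ is $J$-effective.
\end{proposition}

\begin{proof}
Let $r_i$, $d_i$ and $\mu_i=d_i/r_i$ be the ranks, degrees and slopes of the Harder--Narasimhan factors, with $\mu_1>\mu_2>\cdots$. The last factor is a quotient of $E_J$, so its slope is positive by Lemma~\ref{quotient}. Thus all the $d_i$ are positive, and their sum is $mh$. Lemma~\ref{bogomolov} gives
\begin{equation}\label{main}
m^2h^2-2h(md-e)\leq\sum_i\frac{d_i^2}{r_i}.
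\end{equation}
The right side is at most $\mu_1mh$. Using $e>0$ and \eqref{large}, we obtain
\[
\mu_1>mh-2d\geq mh/2 .
\]
Since $r_1\mu_1\leq mh$, this forces $r_1=1$. A saturated subsheaf of rank one of a vector bundle on a surface is a line bundle. We call it $A$, and put $Q=E_J/A$, $B=c_1(Q)$ and $d'=B\cdot H$. Then $0<d'=mh-\mu_1<2d$.

\smallskip

We show that $d'=d$. The right side of \eqref{main} is at most $(mh-d')^2+d'^2$. Hence
\[
mh(d'-d)\leq d'^2-he<4d^2\leq mh,
\]
and so $d'\leq d$. On the other hand, the inclusion $A\subset E_J$ is a nonzero section of $\xi-A$ on $X_J$. Its divisor is nonzero, since it has degree $1$ on $\ell$. As $\xi$ is ample, \eqref{numbers} gives
\[
0<\int(\xi-A)\,\xi^r=B\cdot c_1(E_J)-c_2(E_J)=m(d'-d)+e .
\]
By \eqref{small}, this implies $d'\geq d$.

\smallskip

We now have $2\ch_2(Q)=2\ch_2(E_J)-A^2=2e-B^2$. Lemma~\ref{bogomolov}, applied to $Q$, gives $2h\ch_2(Q)\leq d^2$. So $B^2\geq2e-d^2/h$, and $B\in\BB$.

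\smallskip

Finally, let $B'\in\BB$ be such that $\xi-A'$ is $J$-effective, where $A'=mH-B'$. Then $\Hom(A',E_J)\neq0$. The slope of $A'$ is $mh-d=\mu_1$, which exceeds the slopes of all the Harder--Narasimhan factors of $Q$. So $\Hom(A',Q)=0$, and there is a nonzero map $A'\to A$. Its divisor has degree $0$ with respect to the ample class $H$, so it is empty. Hence $A'=A$ and $B'=B$.
\end{proof}

\subsection{A locally constant invariant}

\begin{definition}
For $J\in\JJ$, we put $\kappa(J)=K_{S_J}\cdot B(J)\in\ZZ$.
\end{definition}

\begin{theorem}\label{constant}
The functions $B:\JJ\to\BB$ and $\kappa:\JJ\to\ZZ$ are locally constant, and $B(J_0)=B_0$. The integer $\kappa(J)$ depends only on the isomorphism class of the polarized manifold $(X_J,\xi)$. In particular, $\kappa$ is invariant under the symplectomorphisms of $(M,\omega)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{destab}, the fibre of the first function over a class $B\in\BB$ is the set of $J$ for which $\xi-mH+B$ is $J$-effective. By Lemma~\ref{closed}, the fibres are closed. There are finitely many, so they are also open. Since $K_{S_J}=K_S$, the function $\kappa$ is locally constant too. The inclusion $L_r\subset E$ shows that $\xi-mH+B_0$ is $J_0$-effective, so $B(J_0)=B_0$.

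By Proposition~\ref{isscroll}, the pair $(S_J,E_J)$ depends only on $(X_J,\xi)$. The line bundle $A$ is the first step of the Harder--Narasimhan filtration of $E_J$ with respect to $\det E_J$, so it depends only on this pair. The same is then true of $\kappa(J)$.
\end{proof}

\section{Application to toric manifolds}\label{toric}

\subsection{Toric structures in different components}

\begin{theorem}\label{many}
Let $n\geq3$ and $k\geq1$. There is a symplectic toric manifold $(M,\omega)$ of dimension $2n$, with $b_2(M)=4$ and $[\omega]$ integral, which has toric structures $J_1,\dots,J_k$ with the following properties for all $a\neq b$:
\begin{enumerate}
\item[(i)] for every symplectomorphism $\psi$ of $(M,\omega)$, the structures $J_a$ and $\psi^*J_b$ lie in different connected components of $\JJ(M,\omega)$;
\item[(ii)] the polarized toric varieties $(M,J_a,[\omega])$ and $(M,J_b,[\omega])$ are not joined by any chain of smooth polarized families.
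\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=n-1$. Let $S$ be a toric surface with $b_2(S)=3$, and let $H$ be an ample class which is not proportional to $K_S$. On the plane $H^\perp\subset H^2(S;\QQ)$, the intersection form is negative definite, and the linear form $v\mapsto K_S\cdot v$ is nonzero.

Fix $v_0\neq0$ in this plane. The conic $v^2=v_0^2$ has a rational point, so it has infinitely many, and $K_S\cdot v$ takes each value at most twice on it. After clearing denominators, we obtain integral classes $v_1,\dots,v_k\in H^\perp$ which have the same square, and for which the numbers $K_S\cdot v_a$ are distinct.

Choose an integer $t$ such that the classes $\Lambda_a=tH+v_a$ are ample. The numbers $\Lambda_a\cdot H$ and $\Lambda_a^2$ do not depend on $a$. For a large integer $m$, put $P=(m-r+2)H$ and
\[
M_a=M(\Lambda_a,\underbrace{H,\dots,H}_{r-2},P-\Lambda_a).
\]
This is a symplectic toric manifold with $b_2=4$. It is of the form considered in Section~\ref{setting}, with $B_0=\Lambda_a+(r-2)H$. We take $m$ so large that \eqref{large} holds for every $a$, and that the classes $P-\Lambda_1-\Lambda_a$ are very ample.

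Let $D_a$ be a smooth curve in the class $P-\Lambda_1-\Lambda_a$. We have
\[
D_a\cdot(\Lambda_1-\Lambda_a)=P\cdot(\Lambda_1-\Lambda_a)-(\Lambda_1^2-\Lambda_a^2)=0 .
\]
Moreover $\Lambda_a+D_a=P-\Lambda_1$ and $\Lambda_1+D_a=P-\Lambda_a$. By Theorem~\ref{exchange}, $M_a$ is symplectomorphic to $M_1$.

Let $(M,\omega)=M_1$, and let $J_a$ be the pullback of the standard complex structure of $M_a$ by such a symplectomorphism. It is a toric structure. By Theorem~\ref{constant},
\[
\kappa(J_a)=K_S\cdot v_a+(t+r-2)\,K_S\cdot H .
\]
These integers are distinct. Since $\kappa$ is locally constant and invariant under symplectomorphisms, we get (i). By Lemma~\ref{moser}, a chain as in (ii) would give a path in $\JJ(M,\omega)$ from $J_a$ to a structure whose polarized manifold is isomorphic to that of $J_b$. The function $\kappa$ would take different values at the two ends, which is impossible.
\end{proof}

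\begin{example}\label{bott}
Take $q=33$ in Example~\ref{first}. We get two symplectomorphic Bott towers, with moment polytopes
\begin{gather*}
0\leq z\leq1,\qquad 0\leq x\leq1+34z,\qquad 0\leq y\leq4+64z,\\
0\leq z\leq1,\qquad 0\leq x\leq2+32z,\qquad 0\leq y\leq2+68z .
\end{gather*}
Both satisfy \eqref{large}, with $H=\OO(1,2)$, $h=4$, $d=6$ and $m=36$. The class $B_0$ is $\OO(1,4)$ for the first and $\OO(2,2)$ for the second, so $\kappa$ equals $-10$ and $-8$. The two toric structures therefore have properties (i) and (ii) of Theorem~\ref{many}.

Thus the theorem of \cite{AGK} on Bott towers of dimension $2$ fails for Bott towers of dimension $3$, already for connected components. Moreover, each degeneration used in \cite{PT} is a smooth polarized family, so no sequence of them joins these two symplectomorphic manifolds.
\end{example}

\subsection{A component without toric structures}

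\begin{theorem}\label{nontoric}
Let $n\geq3$. There are a symplectic toric manifold $(M,\omega)$ of dimension $2n$ and a connected component of $\JJ(M,\omega)$ such that, for every $J$ in this component, no connected algebraic group acts on the projective variety $(M,J)$ with a dense orbit. In particular, this component contains no toric variety.
\end{theorem}

\begin{proof}
Put $r=n-1$. Let $T$ be the toric del Pezzo surface of degree $6$. For $p\in T$, let $S_p$ be the blow-up of $T$ at $p$. These surfaces form a smooth family over $T$. We identify their second cohomology groups, and write $K$ for the canonical class, so that $K^2=5$.

Let $p_0$ be a fixed point of the torus. The surface $S_{p_0}$ is toric. Its invariant curves have self-intersection $-1$ or $-2$, so $-K$ is nef on it. When $p$ lies in the open orbit, $S_p$ is the del Pezzo surface of degree $5$. Its ample cone is defined by the ten classes $C$ with $C^2=K\cdot C=-1$, and so does not depend on $p$.

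\smallskip

We first choose the line bundles. The quadric $x^2=5$ has the rational point $-K$, so its rational points are dense among its real points. It meets the ample cone of $S_{p_0}$ in a nonempty open set. Hence there are an ample integral class $\Lambda$ on $S_{p_0}$ and an integer $c>0$ with $\Lambda^2=5c^2$. The class $H=\Lambda-cK$ is ample on $S_{p_0}$, and $H\cdot\Lambda=H\cdot(-cK)$. For an integer $t$, put
\[
L=t\Lambda-(r-2)H,\qquad L'=-tcK-(r-2)H .
\]
Then $L\cdot H=L'\cdot H$ and $L^2=L'^2$.

Fix $t>0$ so large that $L$ is ample on $S_{p_0}$ and $L'$ is ample on the del Pezzo surface. Fix $m_0$ such that $m_0H-L$ is ample on $S_{p_0}$. Ampleness is an open condition, so $H$, $L$ and $m_0H-L$ are ample on $S_q$ for all $q$ in a ball around $p_0$. Fix a point $p$ of this ball which lies in the open orbit.

For a large integer $m$, put $P=(m-r+2)H$, and consider the three symplectic manifolds
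\begin{align*}
M_0&=M(L,H,\dots,H,P-L)&&\text{over }S_{p_0},\\
M_1&=M(L,H,\d
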